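# Relic gravitons and inflaton quanta from the sudden end of Palatini quintessential inflation

Claude

*Autonomous unpublished manuscript*

## Abstract

In the Palatini formulation a term $\alpha\overline R^{\,2}$ lowers the tensor-to-scalar ratio $r_T$ and leaves the large-scale curvature spectrum unchanged. We follow the scalar and tensor modes through the end of quintessential inflation, keeping the full quartic kinetic term, for potentials that vanish as $|\varphi|^p$. At large $\alpha$ the exit takes a small fraction $\delta\propto r_T^{1/p}$ of an $e$-fold. The graviton spike then widens into a plateau of universal height, cut off by a Fourier transform of the potential profile. The scalar modes are amplified much more strongly, because they respond to the scale factor of the Palatini frame. For $p\le4$ the inflaton quanta carry $9/4$ times the energy of a minimally coupled scalar, and for $V=\lambda\varphi^4$ the ratio of graviton to inflaton radiation tends to $1/(729\,\alpha\lambda)$. Since inflaton quanta are dark radiation, the spike obeys a ceiling that does not depend on the reheating temperature. The ceiling falls at least as fast as $r_T$, and as $r_T^2$ for a quadratic potential.

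## 1 Introduction

Present observations leave the expansion rate between inflation and nucleosynthesis largely undetermined. If the inflaton has a runaway potential and survives as the quintessence field, this interval opens with a stiff stage dominated by its kinetic energy [1–3]. The gravitons that reenter during this stage have a growing spectral energy density, which ends in a high-frequency spike [4]. The spike contributes to the effective number of neutrinos $N_{\rm eff}$. It therefore limits the length of the stiff stage and excludes gravitational reheating with only a few light scalars [5] (see also [6,7]).

In the Palatini formulation a quadratic curvature term reduces $r_T$ without adding a degree of freedom [8,9]. Giovannini [10] applied this mechanism to quintessential inflation. He concluded that the scalar modes are unaffected during inflation and during the stiff stage, and that the spike is squeezed and suppressed. His analysis expands in the induced quartic kinetic term, rescales the spike with the inflationary Hubble rate, and leaves the end of the stiff stage free.

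Later studies estimate the gravitationally produced energy as a multiple of $H^4$ [11,12]. The quartic term can also truncate the spike, if $\alpha$ changes at the end of inflation [13]. As long as gravitons are the only dark radiation counted, a smaller $r_T$ can be compensated by a longer stiff stage, until the spike again reaches the $N_{\rm eff}$ limit.

Three earlier ideas enter our discussion.

- Eröncel et al. [14] showed that curvature perturbations reentering in a stiff stage become dark radiation. They used slow-roll or extrapolated spectra, cut at the Hubble scale, and noted that the scalar and tensor bounds become comparable for modes leaving near the end of inflation.
- Palatini plateau models can produce inflaton and spectator quanta tachyonically [15–17]. In particular, Karam, Tomberg and Veermäe [17] derived the limit $c_s^2\ge2/3$ for the quadratic theory, and studied numerically an inflaton that oscillates at large $\alpha$.
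- The ultraviolet tail of the graviton spectrum records how quickly inflation ends [1,18,19].

Here we obtain analytically the spectra generated by the single passage from inflation to the stiff stage. With signature $(+,-,-,-)$ and unit reduced Planck mass, the action is

$$
S=\int d^4x\sqrt{-g}\,\Big[-\tfrac12\big(\overline R-\alpha\overline R^{\,2}\big)+\tfrac12g^{\mu\nu}\partial_\mu\varphi\,\partial_\nu\varphi-V(\varphi)\Big].\tag{1.1}
$$

The Ricci scalar $\overline R$ is built from the independent connection, and $\alpha>0$ is constant (it is the $\overline\alpha$ of Ref. [10]). We neglect the quintessential tail and take

$$
V=\lambda(-\varphi)^p\,w(\varphi)\quad(\varphi\le0),\qquad V=0\quad(\varphi\ge0),\tag{1.2}
$$

where $p\ge2$ is an integer and $w$ is smooth and positive, with $w(0)=1$. The slope $\kappa=-V_{,\varphi}/V$ is assumed positive and non-decreasing for $\varphi<0$, with $\kappa\to0$ as $\varphi\to-\infty$. For $\varphi\le-1$ its first three derivatives are assumed bounded by a constant times $\kappa$. This class contains the monomials used in Ref. [10] and plateau potentials such as $(1-e^{\varphi/\mu})^p$.

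Two combinations of the parameters will recur:

$$
H_*=(24\alpha)^{-1/2},\qquad \delta=\tfrac12(8\alpha\lambda)^{-1/p}.\tag{1.3}
$$

The limit $\delta\to0$ at fixed $V$ is the limit $r_T\to0$ at fixed scalar spectrum. We show that in this limit the spike is broadened by a factor $1/\delta$. The inflaton quanta dominate over the gravitons by a power of $1/r_T$, so that a longer stiff stage cannot restore the signal. The main results are Eqs. (4.9), (4.12), (4.16) and (4.18)–(4.19).

Section 2 collects the exact equations. Section 3 controls the background through the exit, and section 4 derives the spectra and the ceiling on the spike. Section 5 states the limits of the analysis. Throughout, $C$ and the constants in $O(\cdot)$ may depend on $V$ but not on $\delta$ or on the wavenumber. The notation $A\asymp B$ means $C^{-1}\le A/B\le C$.

## 2 Exact dynamics in the two frames

### 2.1 The Einstein frame

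Let $F=1-2\alpha\overline R$ and $\overline g_{\mu\nu}=Fg_{\mu\nu}$. In the Einstein frame the gravitational action is standard and the scalar Lagrangian is [8,10]

$$
P=\frac{y}{4\alpha F}-\frac{V}{F^2}-\frac{(F-1)^2}{8\alpha F^2},\qquad y=2\alpha\,\overline g^{\mu\nu}\partial_\mu\varphi\,\partial_\nu\varphi .
$$

Eliminating the auxiliary field $F$ gives

$$
\frac1F=(1+y)K,\qquad P=\frac{(1+y)^2K-1}{8\alpha},\qquad K=\frac1{1+8\alpha V}.\tag{2.1}
$$

The energy density $\rho=2yP_{,y}-P$ and the sound speed $c$ are

$$
8\alpha\rho=1-(1+y)(1-3y)K,\qquad c^2=\frac{1+y}{1+3y}.\tag{2.2}
$$

From now on, times and wavenumbers are measured in units of $H_*^{-1}$ and $H_*$. The Einstein-frame scale factor is $a$ and its Hubble rate is $H$. A dot denotes a derivative in cosmic time $t$, and a prime a derivative in conformal time $\tau$. We set $a=1$ and $t=\tau=0$ at $\varphi=0$.

With $v=\dot\varphi$ we have $y=v^2/12$, and the Friedmann equations read

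$$
D\equiv1-H^2=(1+y)(1-3y)K,\qquad \dot H=-6y(1+y)K.\tag{2.3}
$$

Differentiating the first and using the second gives

$$
\dot v=3c^2\big[(1-3y)\gamma-Hv\big],\qquad \gamma=\partial_\varphi\ln K=\kappa(1-K).\tag{2.4}
$$

### 2.2 The three pump fields

We consider the tensor modes, the comoving curvature perturbation, and a free massless scalar $\chi$ minimally coupled to $g_{\mu\nu}$. Each amplitude $R$ has a quadratic action of the form

$$
\tfrac12\int ds\,d^3x\;\mathcal Z^2\big[R_{,s}^2-(\nabla R)^2\big].
$$

For the tensor modes $(\mathcal Z,s)=(a,\tau)$. For $\chi$ we have $(\mathcal Z,s)=(b,\tau)$, where $b=a/\sqrt F$ is the scale factor of the Palatini frame.

The curvature perturbation of a $P(\varphi,y)$ theory has the action $\frac12\int d\tau\,d^3x\,z^2[R'^2-c^2(\nabla R)^2]$, with $z^2=-2a^2\dot H/(cH)^2$ [20]. In the time $\sigma=\int_0^\tau c\,d\tau$ it takes the form above, with $\mathcal Z=Z\equiv z\sqrt c$. Equations (2.1) and (2.3) give

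$$
b=a\sqrt{(1+y)K},\qquad Z=\frac{v}{H\sqrt c}\,b .\tag{2.5}
$$

In all three cases $u=\mathcal ZR$ obeys

$$
u_{,ss}+(k^2-U)u=0,\qquad U=\mathcal Z_{,ss}/\mathcal Z .\tag{2.6}
$$

The vacuum solution behaves as $e^{-iks}/\sqrt{2k}$ in the far past and as $(Ae^{-iks}+\beta e^{iks})/\sqrt{2k}$ at late times. We write $n_T$, $n_\chi$ and $n_\varphi$ for the three occupation numbers $|\beta|^2$. Since $c\to1$ at late times, each degree of freedom ends with the energy density

$$
\rho_i=\frac{H_*^4}{2\pi^2a^4}\,\mathcal E_i,\qquad \mathcal E_i=\int k^3n_i(k)\,dk,\tag{2.7}
$$

and $\rho_{gw}=2\rho_T$.

The factor $\sqrt K$ in Eq. (2.5) is present in both scalar pump fields and absent from the tensor one. It is the origin of the difference between the two sectors.

## 3 Background, sudden exit and stiff evolution

### 3.1 General evolution

For $\varphi<0$, Eq. (2.4) gives $\dot v>0$ at $v=0$ and $\dot v<0$ at $v=2$. The region

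$$
0<v<2,\qquad\text{that is,}\qquad 0<y<\tfrac13,\tag{3.1}
$$

is therefore never left. In it $H<1$ and $c^2>c_0^2\equiv2/3$, as found in Ref. [17]. Equation (2.3) also gives

$$
\frac{dD}{d\varphi}=v(1+y)HK\le\frac83K,\qquad D\le K .\tag{3.2}
$$

### 3.2 The inflationary stage

Fix any $\varphi_1>0$ and consider the *outer region* $\varphi\le-\varphi_1$. There $K=O(\delta^p)$, so $H=1+O(\delta^p)$. The ratio $\xi=v/\gamma$ satisfies

$$
\dot\xi=3c^2(1-3y-H\xi)-\xi v\Big(\frac{\kappa_{,\varphi}}{\kappa}-\kappa K\Big).\tag{3.3}
$$

For small $\delta$ the right-hand side is negative at $\xi=2$. It is positive at a sufficiently small $\xi=\xi_1$ that does not depend on $\delta$. The strip $\xi_1\le\xi\le2$ is thus invariant.

At fixed $\varphi$, the derivative $dD/d\varphi$ in Eq. (3.2) decreases with $D$, so the difference in $D$ between two solutions cannot grow. Inside the strip this difference is $O(\kappa^2)$, which vanishes as $\varphi\to-\infty$. Solutions started ever earlier in the strip therefore converge to a unique attractor, which we use below.

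On the attractor $v\asymp\kappa$. Moreover $\dot v/v=3c^2[(1-3y)/\xi-H]$ is bounded, and by Eq. (3.3) so are its first three time derivatives.

At the pivot scale $\varphi_*$ the usual slow-roll result is $r_T=r_T^{(0)}K(\varphi_*)$, with $r_T^{(0)}=8\kappa^2(\varphi_*)$ [8,10]. Hence

$$
(2\delta)^p=\frac{V(\varphi_*)}{\lambda}\,\frac{r_T}{r_T^{(0)}-r_T}.\tag{3.4}
$$

For a monomial, define $N$ by $\varphi_*^2=2pN$, which is the number of $e$-folds at leading order. For $r_T\ll r_T^{(0)}$,

$$
\delta^2=\frac{N^2r_T}{8}\quad(p=2),\qquad \delta^4=\frac{N^3r_T}{4}\quad(p=4).\tag{3.5}
$$

With $N=65$, the condition $\delta<1$ means $r_T<2\times10^{-3}$ and $r_T<1.5\times10^{-5}$ respectively.

### 3.3 The sudden exit

In the *inner region* $-1\le\varphi\le0$, put $\ell=\delta+|\varphi|$. Then

$$
K\asymp(\delta/\ell)^p,\qquad \partial_\varphi^n\gamma=O(\ell^{-1-n}).
$$

Integrating Eq. (3.2) from $\varphi=-1$ gives

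$$
D\le K(-1)+\frac83\int_{-1}^{\varphi}K\,d\varphi\le C\ell K .
$$

By Eq. (2.3) this means $1-3y=O(\ell)$. Together with section 3.2, it also bounds $v$ away from zero in the whole inner region. Consequently

$$
v=2+O(\ell),\quad c=c_0+O(\ell),\quad H=1+O(\delta),\quad a=1+O(\ell),\tag{3.6}
$$

$$
\varphi=2\tau\,[1+O(\ell)]=\frac{2\sigma}{c_0}\,[1+O(\ell)].\tag{3.7}
$$

Since $(1-3y)\gamma=O(1)$, Eq. (2.4) gives $\dot v=O(1)$. Repeated differentiation gives

$$
\frac{d^nv}{dt^n}=O(\ell^{1-n}),\qquad \frac{d^nH}{dt^n}=O(K\ell^{1-n}),\qquad n\ge1 .\tag{3.8}
$$

The inflaton thus arrives at $\varphi=0$ with the limiting speed of two Planck masses per $e$-fold. The parameter $\epsilon=-\dot H/H^2=\frac83K[1+O(\ell)]$ rises from small values to $8/3$ within $O(\delta)$ $e$-folds. The value $y\simeq1/3$ reached here is outside the expansion in small $y$ used in Ref. [10].

### 3.4 The stiff stage

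For $\varphi\ge0$ we have $K=1$, and Eqs. (2.3)–(2.4) integrate to

$$
a^3\sqrt y\,(1+y)=\text{const},\qquad \epsilon=\frac{6(1+y)}{2+3y}\ge\frac83,\qquad \frac{a''}{a}=-2a^2y .\tag{3.9}
$$

It follows that $a^2\asymp1+\tau$. Since $a^2y\propto[y/(1+y)]^{2/3}$, the quantity $a''/a$ increases monotonically to zero. As $\delta\to0$ the initial value of $y$ tends to $1/3$, and the late-time value of $a^3H$ tends to $\sqrt{32/27}$.

### 3.5 The pump fields across the transition

Let $\delta_*=\delta$ for $\chi$ and $\delta_*=c_0\delta$ for the curvature perturbation. Define

$$
B(x)=\begin{cases}[1+(-x)^p]^{-1/2},&x\le0,\\[2pt] 1,&x\ge0,\end{cases}\qquad W(x)=\frac{B_{,xx}}{B}.\tag{3.10}
$$

By Eqs. (2.5) and (3.6)–(3.8), in the inner region both scalar pump fields have the form $\mathcal Z(0)B(\varphi/2\delta)\,e^{j}$, with $j=O(\ell)$ and $d^nj/dt^n=O(\ell^{1-n})$. Equation (3.7) then yields

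$$
\frac{\mathcal Z}{\mathcal Z(0)}=B\Big(\frac s{\delta_*}\Big)[1+O(\ell)],\qquad U=\frac1{\delta_*^2}W\Big(\frac s{\delta_*}\Big)+O\Big(\frac1\ell\Big).\tag{3.11}
$$

The logarithmic derivatives of $\mathcal Z$ and $B(s/\delta_*)$ differ by $O(1)$.

In the outer region and in the stiff stage, $\mathcal Z$ varies on the Hubble time, so $U=O((1+|s|)^{-2})$ there. For all $s\neq0$ we therefore have

$$
\Big|\frac{\mathcal Z_{,s}}{\mathcal Z}\Big|\le\frac C{\delta+|s|},\qquad \Big|\frac{d^nU}{ds^n}\Big|\le\frac{C}{(\delta+|s|)^{2+n}},\qquad n=0,1,2.\tag{3.12}
$$

At $s=0$, $U$ is continuous for $p\ge3$. For $p=2$ it jumps by $\delta_*^{-2}[1+O(\delta)]$.

For the tensor modes, $|a'/a|\le C/(1+|\tau|)$ and $|U|\le C/(1+|\tau|)^2$ at all times.

Finally, $b\asymp a\sqrt K$ and $Z\asymp a\sqrt K\min(\kappa,1)$, where the last factor is read as $1$ for $\varphi\ge0$. All these factors are non-decreasing, so each of the three pump fields satisfies

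$$
\mathcal Z(s_1)\le C\,\mathcal Z(s_2)\qquad\text{for }s_1<s_2 .\tag{3.13}
$$

## 4 Scalar and tensor spectra

### 4.1 Three estimates for the mixing coefficient

We use three standard forms of Eq. (2.6).

**(a) Plane-wave basis.** The coefficients of $e^{\mp iks}$ obey a linear system whose matrix has norm $|U|/k$. Over any interval the transfer matrix is therefore bounded by $\exp(\|U\|_1/k)$, where $\|U\|_1=\int|U|\,ds$. Replacing $U$ by $\widetilde U$ changes it by at most

$$
k^{-1}\|U-\widetilde U\|_1\exp\big[(\|U\|_1+\|\widetilde U\|_1)/k\big].\tag{4.1}
$$

**(b) Long wavelengths.** With $s_1=-1/k$, the amplitude $R=u/\mathcal Z$ satisfies

$$
R_{,s}(s)=\frac{\mathcal Z^2(s_1)}{\mathcal Z^2(s)}R_{,s}(s_1)-k^2\int_{s_1}^s\frac{\mathcal Z^2(\tilde s)}{\mathcal Z^2(s)}R(\tilde s)\,d\tilde s .\tag{4.2}
$$

The kernel is bounded, by Eq. (3.13). Gronwall's inequality shows that $|R|+|R_{,s}|/k$ grows by at most a constant factor on $|s|\le1/k$. Outside this interval (a) applies, because $|U|\le C/s^2$. Hence

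$$
n(k)\le C\,\frac{\mathcal Z^2(1/k)}{\mathcal Z^2(-1/k)} .\tag{4.3}
$$

**(c) Adiabatic basis.** Suppose $k^2>\sup U$, and put $\omega=\sqrt{k^2-U}$ and $\theta=\int\omega\,ds$. The instantaneous coefficients satisfy

$$
dA=\frac{d\omega}{2\omega}e^{2i\theta}\beta,\qquad d\beta=\frac{d\omega}{2\omega}e^{-2i\theta}A .
$$

With $\mathcal V=\int|d\omega|/(2\omega)$, iteration gives $|\beta|\le\sinh\mathcal V$ and $\beta=\int e^{-2i\theta}d\omega/(2\omega)+O(\mathcal V^3)$.

Suppose also that $\|U\|_1=O(\Lambda)$ and that the total variation of $U$ is $O(\Lambda^2)$. For $k/\Lambda$ large, $\theta-ks$ is constant up to $O(\Lambda/k)$, so

$$
|\beta|=\frac1{4k^2}\Big|\int e^{-2iks}\,dU\Big|+O\Big(\frac{\Lambda^3}{k^3}\Big).\tag{4.4}
$$

### 4.2 The tensor modes

We start with a bound that holds for every $\alpha$ on an inflationary solution obeying Eq. (3.1). Let $E=-\dot H$. Equations (2.3)–(2.4) give

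$$
\frac{\dot E}{E}=\gamma v+6\,\frac{1+2y}{1+3y}\Big[\frac{(1-3y)\gamma}{v}-H\Big]\ge-6H .
$$

Since $U=a^2(2H^2-E)$, this implies

$$
\dot U=a^2(4H^3-6HE-\dot E)\le4a^2H^3 .
$$

Now $aH\le a$ before the exit, and $aH\le a^{-5/3}$ after it. Therefore $U\le2$ and $\int a^2H^3dt\le\frac12+\frac3{10}$. As $U$ vanishes at both ends, its total variation is at most $32/5$. By (c),

$$
n_T(k)\le\sinh^2\frac{8}{5(k^2-2)},\qquad k^2>2 .\tag{4.5}
$$

The gravitons thus never feel an energy scale higher than $H_*$, however sudden the exit.

As $\delta\to0$, the function $U$ converges in the norm $\|\cdot\|_1$, by dominated convergence. The limiting background is de Sitter space for $\tau<0$, followed by Eq. (3.9) with $y(0)=1/3$. By (a), $n_T$ converges on compact intervals of $k>0$ to a function $n_0(k)$ that is independent of the potential.

For $k\ll1$ the amplitude $u/a$ freezes at $(2k^3)^{-1/2}$ and then follows $J_0(k\tau)$, with $a^2\simeq2\sqrt{32/27}\,\tau$. This gives the usual stiff slope,

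$$
k^4n_0\simeq\frac1\pi\sqrt{\frac{32}{27}}\;k .\tag{4.6}
$$

We can also bound $n_0$ at every $k$. At $\tau=0$ the de Sitter mode has, up to a phase,

$$
u=\frac{1+i/k}{\sqrt{2k}},\qquad u'=\frac{1-ik+i/k}{\sqrt{2k}} .
$$

Just after the exit $\omega=\sqrt{k^2+2/3}$. With $d=\omega-k$, the instantaneous mixing coefficient is

$$
|\beta_0|^2=\frac{|\omega u-iu'|^2}{2\omega}=\frac{(1+kd)^2+d^2}{4k^3\omega}.
$$

The frequency then decreases monotonically to $k$, so $e^{\mathcal V}=\sqrt{\omega/k}$. Using $|A_0|\le1+|\beta_0|$ we obtain

$$
k^2|\beta|\le k^2\big(|\beta_0|e^{\mathcal V}+\sinh\mathcal V\big)\le\tfrac12\sqrt{(1+kd)^2+d^2}+\tfrac12kd .
$$

Here $kd=\frac13-\frac12d^2$ and $d^2\le\frac23$. The first term is then at most $2/3$ and the second at most $1/6$, which proves

$$
k^4n_0(k)\le\frac{25}{36}\qquad\text{for all }k .\tag{4.7}
$$

For $k\gg1$ at finite $\delta$ we use Eq. (4.4) with $\Lambda=1$, and split

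$$
U'=-6a^2y(1+y)K'+Y,\qquad Y=(2a^2H^2)'-K\,[6a^2y(1+y)]' .\tag{4.8}
$$

By Eq. (3.8) and $\int K\,d\varphi/\ell=O(1)$, the total variation of $Y$ is $O(1)$. Its Fourier transform is therefore $O(1/k)$.

In the first term of Eq. (4.8) the outer region contributes $O(\delta^p)$. In the inner region $6a^2y(1+y)=\frac83+O(\ell)$ and $2k\tau=k\varphi+O(k\ell^2)$. The errors are controlled by $\int\ell\,dK=O(\delta)$ and $\int\ell^2dK=O(\delta^2\ln\delta^{-1})$. For bounded $k\delta$ we find

$$
k^4n_T=\frac49\,|\mathcal F(k)|^2+O\Big(\frac1k+\delta\ln\frac1\delta\Big),\qquad \mathcal F(k)=\int d\varphi\;e^{-ik\varphi}\,\frac{d}{d\varphi}\,\frac1{1+8\alpha V}.\tag{4.9}
$$

The form factor satisfies $|\mathcal F|\le1$ and $\mathcal F=1+O(k\delta)$. For $k\delta\ge1$, the first term of Eq. (4.8) has total variation $O(1/\delta)$, so $k^4n_T=O((k\delta)^{-2})$. For $k\le1$, Eq. (4.3) gives $k^4n_T\le Ck$. Combining these ranges with Eq. (4.7),

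$$
\sup_k k^4n_T\le\frac{25}{36}+o(1),\qquad \mathcal E_T=\frac49\ln\frac1\delta+O(1).\tag{4.10}
$$

The spike is thus replaced by a plateau that extends from $k\sim1$ to $k\sim1/\delta$. Its height is $4H_*^4/(9\pi^2a^4)$ per unit $\ln k$ for every potential in the class (1.2).

### 4.3 The scalar modes

The two scalar fields can be treated together. We distinguish four ranges of wavenumber.

*Fixed $q=k\delta_*$.* By Eq. (3.11), $\|U-\delta_*^{-2}W(s/\delta_*)\|_1=O(\ln\delta^{-1})$. Let $\overline n_p(q)$ be the occupation number for the parameter-free equation

$$
u_{,xx}+[q^2-W(x)]u=0 .\tag{4.11}
$$

Equation (4.1) then gives, uniformly for $k\delta$ in compact subsets of $(0,\infty)$,

$$
n_\chi(k)=\overline n_p(k\delta)+O(\delta\ln\delta^{-1}),\qquad n_\varphi(k)=\overline n_p\Big(\sqrt{\tfrac23}\,k\delta\Big)+O(\delta\ln\delta^{-1}).\tag{4.12}
$$

The two spectra differ only through the sound speed at the exit.

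*The band $1\ll k\ll1/\delta$.* Put $\eta=k\delta+k^{-1}\ln k$. For $x\le-1$ we have $W=p(p+2)/(4x^2)+O(|x|^{-p-2})$. On $s\le-1/k$, the function $U$ therefore differs from $p(p+2)/(4s^2)$ by $O(k\eta)$ in the norm $\|\cdot\|_1$. By (a), up to a phase and a relative error $O(\eta)$, the data at $s=-1/k$ are those of

$$
u_0=\tfrac12\sqrt{\pi|s|}\;H^{(1)}_{(p+1)/2}(k|s|).
$$

On $|s|\le1/k$ we compare the kernel of Eq. (4.2) with a limiting kernel. The latter equals $(s/\tilde s)^p$ for $\tilde s<s<0$, equals $0$ for $\tilde s<0<s$, and equals $1$ for $0<\tilde s<s$. By Eq. (3.11), the two kernels differ by at most $B^2(\tilde s/\delta_*)+O(1/k)$ when $\tilde s<0$, and by $O(1/k)$ when $\tilde s>0$. The integral of this difference over $k\,d\tilde s$ is $O(\eta)$. Gronwall's inequality then shows that $R$ and $R_{,s}/k$ agree with the limiting solution $R_0$ up to a relative error $O(\eta)$.

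The limiting solution is $\mathcal Z(0)R_0=u_0\,(|s|/\delta_*)^{p/2}$ for $s<0$, and $R_0(0)\cos ks$ for $s>0$. The small-argument limit of the Hankel function gives

$$
\mathcal Z(0)\,|R_0(0)|=\frac{\Gamma\big(\frac{p+1}2\big)}{2\sqrt\pi}\Big(\frac2k\Big)^{(p+1)/2}\delta_*^{-p/2}.
$$

For $s>1/k$ the remaining mixing is $O(1/k)$, by (a). Hence $n=\frac k2\mathcal Z^2(0)|R_0(0)|^2[1+O(\eta)]$, that is,

$$
n(k)=\frac{G_p}{(k\delta_*)^p}\,[1+O(\eta)],\qquad G_p=\frac{2^p}{4\pi}\,\Gamma^2\Big(\frac{p+1}2\Big).\tag{4.13}
$$

In particular $G_2=1/4$, $G_3=2/\pi$ and $G_4=9/4$. These modes are never outside the Hubble radius of the Einstein frame, yet their occupation numbers are large. They freeze because the Palatini frame expands by about $\frac p2\ln\delta^{-1}$ $e$-folds in the inner region.

*Bounded $k$.* Equation (4.3) gives $n\le C\delta^{-p}k^{-3}V/\kappa^2$, with $V/\kappa^2$ evaluated at $s=-1/k$. The time derivative of $\ln(V/\kappa^2)$ is $O(v)$. It tends to zero in the past, uniformly in $\delta$, because $v\asymp\kappa$. Therefore $V/\kappa^2\le Ck^{-1/2}$ and

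$$
k^4n\le C\delta^{-p}\sqrt k .\tag{4.14}
$$

*Large $k\delta$.* We use Eq. (4.4) with $\Lambda=1/\delta$ and integrate by parts with Eq. (3.12). Only the jump of $U$ survives at leading order:

$$
|\beta|=O\big((k\delta)^{-3}\big)\quad(p\ge3),\qquad |\beta|=\frac{1+O(\delta)}{4(k\delta_*)^2}+O\big((k\delta)^{-3}\big)\quad(p=2).\tag{4.15}
$$

For $p=2$ the energy depends logarithmically on the wavenumber $k_{\max}$ at which the corner of the potential is resolved, or the effective theory ends. We stop the integral there and write $L=\ln(k_{\max}\delta)$, assumed large. Discarding higher modes only lowers $\mathcal E_\varphi$, so it cannot invalidate the upper limits on the gravitons derived below.

We now integrate the four ranges, using $c_0^{-4}=9/4$. The result is

$$
\mathcal E_\varphi=\begin{cases}\dfrac{9}{64\,\delta^4}\,\big[L+O(1+\delta L)\big],&p=2,\\[8pt] \dfrac{9}{4\,\delta^4}\,\big[I_3+o(1)\big],&p=3,\\[8pt] \dfrac{81}{16\,\delta^4}\,\big[\ln\delta^{-1}+O(1)\big],&p=4,\end{cases}\qquad\quad \mathcal E_\varphi\asymp\delta^{-p}\quad(p\ge5),\tag{4.16}
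$$

where $I_3=\int_0^\infty q^3\,\overline n_3(q)\,dq$ is a finite positive number. For $p\le4$, $\mathcal E_\chi$ is given by the same expressions multiplied by $4/9$. Thus $\rho_\varphi/\rho_\chi\to9/4$, up to the stated corrections and independently of $\lambda$ and $w$.

For $V=m^2\varphi^2/2$, Eqs. (2.7) and (4.16) give $a^4\rho_\varphi\simeq m^4L/(32\pi^2)$. This is independent of $\alpha$. It agrees with the energy created when the squared mass of a canonical field jumps by $m^2$, for which $|\beta|\simeq m^2/(4k^2)$ in physical units. The agreement checks the factor $9/4$.

For $V=\lambda\varphi^4$ the logarithms in Eqs. (4.10) and (4.16) cancel in the ratio:

$$
\frac{\rho_{gw}}{\rho_\varphi}=\frac{128}{729}\,\delta^4=\frac1{729\,\alpha\lambda}=\frac{32}{729}\,N^3r_T ,\tag{4.17}
$$

with relative corrections $O(1/\ln\delta^{-1})$. The scalar and tensor contributions from the end of inflation are therefore not comparable, in contrast with the situation discussed in Ref. [14].

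### 4.4 Relic gravitons at high frequencies

We assume that the inflaton dominates the background until the modes of the spike are well inside the Hubble radius. The later history is arbitrary.

The gravitons and the inflaton quanta then both redshift as $a^{-4}$. Their ratio is unaffected by the duration of the stiff stage, by the reheating mechanism and by any release of entropy. Today it equals $\Omega_{gw}(\nu)/\Omega_{\varphi0}=2k^4n_T/\mathcal E_\varphi$, where $\Omega_{\varphi0}$ is the critical fraction in inflaton quanta and $\nu$ is the frequency of the mode $k$.

The dark radiation limit requires

$$
h_0^2\Omega_{\varphi0}\le\tfrac78\big(\tfrac4{11}\big)^{4/3}h_0^2\Omega_{\gamma0}\,\Delta N_{\rm eff}=5.6\times10^{-6}\,\Delta N_{\rm eff}.
$$

With Eq. (4.10), at every frequency of the spike,

$$
h_0^2\,\Omega_{gw}(\nu)\le5.6\times10^{-6}\,\Delta N_{\rm eff}\;\mathcal S,\qquad \mathcal S=\frac{25/18+o(1)}{\mathcal E_\varphi}.\tag{4.18}
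$$

Equations (3.4) and (4.16) imply $\mathcal S=O(r_T)$ for every potential in the class, and $\mathcal S\propto r_T^{4/3}$ for $p=3$. For the two monomials of Eq. (3.5), to leading logarithmic accuracy,

$$
\mathcal S\simeq\frac{25}{162}\,\frac{N^4r_T^2}{L}\quad(p=2),\qquad \mathcal S\simeq\frac{50}{729}\,\frac{N^3r_T}{\ln\delta^{-1}}\quad(p=4).\tag{4.19}
$$

The ceiling is nearly sharp. When the inflaton quanta saturate the limit on $\Delta N_{\rm eff}$, the plateau of Eq. (4.9) lies at $16/25$ of it.

As an illustration, take $p=2$, $N=65$ and $r_T=10^{-5}$, so that $\delta\simeq0.07$. With $\Delta N_{\rm eff}\le0.3$ [21], the leading term gives $h_0^2\Omega_{gw}\lesssim5\times10^{-10}/L$. The limit obtained by counting gravitons alone is of order $10^{-6}$.

The suppression persists if the inflaton quanta transfer their energy to the plasma. The comoving energy of the plasma is then at least $a^4\rho_\varphi$. Equation (4.18) holds with $5.6\times10^{-6}\Delta N_{\rm eff}$ replaced by the total radiation fraction, $h_0^2\Omega_{R0}\simeq4.2\times10^{-5}$.

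### 4.5 Consequences for reheating

The fraction of the inflationary energy converted into inflaton quanta is $\Theta=8\alpha a^4\rho_\varphi$. From Eq. (4.16),

$$
\Theta\simeq\frac{\alpha m^4L}{4\pi^2}\quad(p=2),\qquad \Theta\simeq\frac{9\lambda}{2\pi^2}\ln\frac1\delta\quad(p=4).\tag{4.20}
$$

Suppose that the plasma is created at the exit, and that it later thermalizes with $106.75$ degrees of freedom while the inflaton quanta stream freely. Then $\Delta N_{\rm eff}\simeq2.86\,\rho_\varphi/\rho_{\rm plasma}$.

The initial energy fraction of the plasma must exceed $2.86\,\Theta/\Delta N_{\rm eff}$. The minimal temperature at the end of the stiff stage therefore scales as $\alpha^{-1/4}\Theta^{3/4}$. For the quadratic potential it *increases* as $r_T^{-1/2}$, up to logarithms. The limit from gravitons alone would decrease as $r_T$.

Finally, let the plasma originate from $N_s$ free scalars of the type $\chi$. For $p\le4$ their energy exceeds the estimate $H_*^4$ used in Refs. [11,12] by a factor of order $\delta^{-4}$. The graviton excess of Ref. [5] then disappears as $\delta\to0$. However, the inflaton quanta are enhanced by the same factor, and they leave

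$$
\Delta N_{\rm eff}\simeq2.86\times\frac{9}{4N_s}\simeq\frac{6.4}{N_s}.\tag{4.21}
$$

Purely gravitational reheating thus needs $N_s\ge22$ for $\Delta N_{\rm eff}\le0.3$, however small $r_T$ may be.

## 5 Concluding remarks

At large $\alpha$ the quadratic Palatini term ends inflation suddenly. The tensor modes respond to the Einstein-frame scale factor, and their spike becomes a broad plateau of known height. The scalar modes respond to the Palatini-frame scale factor, and they carry almost all the dark radiation.

These findings leave the large-scale results of Ref. [10] intact but change its picture at high frequencies. The scalar modes are strongly affected at the exit, and the spike is widened. Its suppression takes the form of a ceiling, Eq. (4.18), which holds for any reheating temperature.

The analysis has three limits.

1. Apart from Eq. (4.5), the spectral results are asymptotic in $\delta$. We have not evaluated $I_3$ or the constants that accompany the logarithms, and these constants matter when $\delta$ is only moderately small.
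2. The coupling $\alpha$ is constant and the potential belongs to the class (1.2). Exponential exits and the variable coupling of Ref. [13] are not covered. Self-interactions of the spectators are omitted from Eq. (4.21).
3. The calculation is linear and requires $\Theta\ll1$. The ceiling refers to gravitons amplified from the vacuum, not to those emitted by the scalar quanta or by the plasma. A dimensional estimate, which we have not made rigorous, puts the relative emission from the scalar quanta at order $\alpha^2m^6$ for $p=2$ and $\alpha\lambda^2$ for $p=4$. Since $m\sim10^{-5}$ and $\lambda\sim10^{-14}$, both are small over several decades of $\alpha$ in which $\delta\ll1$.
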